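\documentclass[12pt]{article}
\usepackage{amsmath}
\allowdisplaybreaks
\newcommand{\as}{\alpha_s}
\newcommand{\ep}{\epsilon}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\begin{document}

\begin{center}
{\Large\bf Complete Third-Order QCD Corrections to the\\[2pt]
Leptonic Decay Rate of the $B_c$ Meson}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The leptonic decay rate of the $B_c$ meson is calculated through relative order $\as^3$ in weakly coupled potential NRQCD, including all short-distance, relativistic and bound-state effects. The ingredient that has been missing is the third-order wavefunction at the origin for unequal quark masses. Its ratio to the known wavefunction of an equal-mass vector state with the same reduced mass is obtained in closed form, for both spin states and any mass ratio. The ultrasoft correction cancels in this ratio, and Poincar\'e invariance removes the need for any two-loop potential. The divergences reproduce the mass dependence of the three-loop renormalization constant of the current. The new terms offset part of the large negative three-loop short-distance correction, and the complete third-order rate depends less on the renormalization scale than the second-order rate.
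\end{abstract}

Annihilation decays of heavy quarkonium test our understanding of bound states in QCD. In nonrelativistic QCD (NRQCD), the decay amplitude is a sum of short-distance coefficients multiplied by matrix elements \cite{bbl}. If the quarks are heavy enough, the matrix elements can also be expanded in $\as$, using potential NRQCD \cite{pnrqcd} and the threshold expansion \cite{bs}. For a vector meson with quarks of equal mass, this program has been completed through third order. The Coulomb \cite{coul}, non-Coulomb \cite{bks} and ultrasoft \cite{bkp} corrections to the wavefunction were combined with the three-loop coefficient \cite{mpss} to predict the leptonic width of the $\Upsilon(1S)$ \cite{ups}.

For the $B_c$, only the short-distance part has reached this accuracy. Braaten and Fleming calculated the leading coefficient to one loop and the first relativistic correction at tree level \cite{bf}. The relativistic corrections are now known to one loop \cite{lsk}, and the leading coefficient to two \cite{two} and three loops \cite{feng,txz}. The three-loop term is so large that it makes the truncated coefficient negative at low scales \cite{feng}. The coefficient is scheme dependent, however, and must be multiplied by a matrix element calculated to the same order in the same scheme. Ref.~\cite{txz} found a partial compensation using the scale dependence of the wavefunction. For unequal masses, the potentials and the spectrum are known to third order \cite{pps}, and the two-loop anomalous dimension has been derived in the effective theory \cite{pan}. To our knowledge, the third-order wavefunction at the origin has not been calculated. In this paper we calculate it, and thereby complete the third-order decay rate. We compare the $B_c$ with an equal-mass vector state of the same reduced mass. A ratio was used in a similar way in Ref.~\cite{ppss} to isolate the spin dependence of quarkonium decay rates.

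The decay constant is defined by $\langle0|\bar b\gamma^\mu\gamma_5c|B_c(P)\rangle=if_{B_c}P^\mu$. Without electromagnetic corrections, the rate is
\begin{equation}
\Gamma(B_c\to\ell^+\nu_\ell)=\frac{G_F^2|V_{cb}|^2}{8\pi}\,m_\ell^2
\Big(1-\frac{m_\ell^2}{M_{B_c}^2}\Big)^2 f_{B_c}^2M_{B_c}.
\end{equation}
We use pole masses, with sum $M=m_b+m_c$ and reduced mass $m_r=m_bm_c/M$, and define
\begin{gather}
\nu=\frac{m_r}{M},\qquad \delta=\frac{m_b-m_c}{M},\qquad
X=\ln\frac{m_b}{m_c},\qquad Y=\frac X\delta,\nonumber\\
l=\ln\frac{\mu^2}{m_bm_c},\qquad L=\ln\frac{\mu}{2p_B},\qquad p_B=m_rC_F\as .
\end{gather}
Here $\as$ is the $\overline{\rm MS}$ coupling with $n_l$ light flavors at the scale $\mu$, which is also the factorization scale. We write $a=\as/4\pi$ and $\beta_0=\frac{11}3C_A-\frac43T_Fn_l$. Space has $d=3-2\ep$ dimensions, and $\tilde\mu^2=\mu^2e^{\gamma_E}/4\pi$. We assume weak coupling, $m_r\as^2\gg\Lambda_{\rm QCD}$, and count the quark velocity as being of order $\as$.

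The time component of the current has the expansion \cite{bf}
\begin{equation}
\bar b\gamma^0\gamma_5c=C_0\,\chi_b^\dagger\psi_c+C_2\,({\bf D}\chi_b)^\dagger\!\cdot{\bf D}\psi_c+\dots
\end{equation}
Operators with a chromomagnetic field or more derivatives first contribute at relative order $\as^4$. By the equations of motion \cite{gk}, the second matrix element is $2m_rE$ times the first, where $E$ is the binding energy. Hence
\begin{equation}
f_{B_c}^2M_{B_c}=12\,|\psi(0)|^2\,\big(C_0+2m_rE\,C_2\big)^2 ,
\label{master}
\end{equation}
where $\psi(0)$ is the $\overline{\rm MS}$ matrix element of $\chi_b^\dagger\psi_c$, normalized as a wavefunction at the origin. To third order we need
\begin{equation}
E=-\frac{p_B^2}{2m_r}(1+ae_1),\qquad e_1=2a_1+4\beta_0(L+1),\qquad a_1=\frac{5\beta_0-8C_A}3 .
\label{energy}
\end{equation}

We also need $C_2$ to one loop. It was first calculated in Ref.~\cite{lsk}, and we rederive it to fix the scheme. By the axial Ward identity, the momentum dependence of the correction factor is that of the pseudoscalar vertex. With $\omega=p_b\cdot p_c/m_bm_c\approx1+\bp^2/2m_r^2$, the vertex correction is
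\begin{multline}
aC_Fe^{\gamma_E\ep}\Gamma(\ep)\mu^{2\ep}\bigg\{\frac{2(m_b^{-2\ep}+m_c^{-2\ep})}{1-2\ep}\\
-\frac2M\int_{-m_c}^{m_b}\!d\xi\,\Big[\ep J^{-\ep}+\Big(m_bm_c\,\omega+\frac{\ep\,\delta M\xi}{1-2\ep}\Big)J^{-1-\ep}\Big]\bigg\},
\end{multline}
where $J=\xi^2-2\nu(\omega-1)(m_b-\xi)(m_c+\xi)$. The hard region is obtained by expanding the integrand in $\omega-1$ and integrating the powers of $|\xi|$ by analytic continuation. At $\omega=1$, after on-shell mass and field renormalization, this gives the result $C_0=1+aC_F(3\delta X-6)$ of Ref.~\cite{bf}. The slope at $\omega=1$ is $aC_F(4/3\ep+\kappa)$, so that
\begin{equation}
\frac{C_2}{C_0}=\frac1{m_r^2}\Big(-\frac18+\frac{aC_F\kappa}{2}\Big),\qquad
\kappa=\frac43\,l+\frac43(1+2\nu)\,\delta X-\frac{14}9-\frac{16}3\nu .
\label{C2}
\end{equation}
The subtracted pole, $2aC_F/(3m_r^2\ep)$, depends only on $m_r$, and it equals the corresponding pole for the vector current. As in Ref.~\cite{bks}, it is added to the ultrasoft part of $\psi(0)$.

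We now turn to the wavefunction. In the Wilson-loop or off-shell matching schemes, the color-singlet Hamiltonian has the form \cite{pps}
\begin{equation}
H=H_0-\Big(\frac1{m_b^3}+\frac1{m_c^3}\Big)\frac{\bp^4}8+\frac{V^{(1,0)}}{m_r}
+\Big(\frac1{m_b^2}+\frac1{m_c^2}\Big)V^{(2,0)}+\frac{V^{(1,1)}}{m_bm_c}+H_{\rm hard}.
\end{equation}
Here $H_0=\bp^2/2m_r+V(r)$ contains the static potential, the soft potentials $V^{(i,j)}$ do not depend on the masses, and $H_{\rm hard}$ is a contact interaction generated by hard loops. The ultrasoft correction arises from the dipole transition ${\bf r}\cdot g{\bf E}$ to an octet state with kinetic energy $\bp^2/2m_r$. It is therefore independent of spin and depends on the masses only through $m_r$. We use the identities
\[
\frac1{m_b^2}+\frac1{m_c^2}=\frac1{m_r^2}-\frac2{m_bm_c},\qquad
\frac1{m_b^3}+\frac1{m_c^3}=\frac1{m_r^3}-\frac3{m_rm_bm_c}
\]
to write $H=H_*+\Delta H$, where $H_*$ is spin independent and depends only on $m_r$. The $1/m$ potential, which would be needed to two loops, belongs entirely to $H_*$. The remainder $\Delta H$ starts at second order. It can therefore be treated as a first-order perturbation of $H_0$, and all its potentials, including $V$, are needed only to one loop.

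The soft potentials enter $\Delta H$ in the combination $V^{(1,1)}-2V^{(2,0)}$. Its momentum dependence is fixed by the Poincar\'e relations \cite{bbp}, and the following argument shows that they hold for any $d$. This combination is all that survives at the formal point $m_c=-m_b$, where both particles have the same velocity ${\bf u}$. Their interaction Lagrangian must then be $-\sqrt{1-{\bf u}^2}\,V(r')$, with $r'^2=r^2+({\bf u}\cdot{\bf r})^2+\dots$. Expanding to order ${\bf u}^2$ and setting $u^iu^j=-p^ip^j/m_bm_c$, we obtain
\begin{equation}
\Delta H=\frac1{m_bm_c}\Big[\frac{3\bp^4}{8m_r}+W-\frac14\nabla^2V\Big]+U(r),\qquad
W=\frac12\big[p^ip^j(\delta^{ij}V-r^i\partial_jV)\big]_{\rm W},
\label{DH}
\end{equation}
where the subscript denotes Weyl ordering. The local potential $U$ includes $H_{\rm hard}$ and the spin-spin interaction. Spin-orbit and tensor forces do not affect an S-wave at first order. On shell, the momentum-space kernel of $W-\nabla^2V/4$ is $\bp^2\tilde V(\bq)$. Thus $U$ can be read off from the hard and soft parts of the on-shell scattering amplitude.

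The spin algebra must be done in $d$ dimensions. We treat the antiquark as a particle with color generators $-T^{aT}$, and define $\Sigma=\sum_{i<j}\gamma^{ij}\otimes\gamma^{ij}$ with $\gamma^{ij}=\frac12[\gamma^i,\gamma^j]$. Its eigenvalue is $ds/2$, where
\begin{equation}
s_P=d-1,\qquad s_V=\frac{(d-1)(d-4)}d
\end{equation}
for the pseudoscalar and vector states. Let $\Sigma_\parallel$ be the part of $\Sigma$ with one index along the momentum transfer $\bq$, and let $\Sigma_\perp$ be the rest. In an S-wave they average to $s$ and $(d-2)s/2$. With $Q=|\bq|$, one-gluon exchange gives
\begin{equation}
-\frac{g^2C_F}{Q^2}\Big[1+\frac{\bp^2+sQ^2/4}{m_bm_c}-\frac{Q^2}{8m_r^2}\Big].
\label{tree}
\end{equation}

The soft one-loop amplitude is nonanalytic in $Q^2$, and it is determined by its cut in that channel. A light-quark loop multiplies (\ref{tree}) by $-2g^2BT_Fn_l(d-1)/d$, where
\begin{equation}
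B=\frac{\Gamma(\ep)\Gamma^2(1-\ep)}{(4\pi)^{2-\ep}\,\Gamma(2-2\ep)}\,Q^{-2\ep}.
\end{equation}
For the two-gluon cut, we write the average momentum of a quark of mass $m$ as $\bar mv$, with $\bar m^2=m^2+Q^2/4$ and $v^2=1$. The gluon momenta are $k_{1,2}=(q\pm Qn)/2$, with $n^2=1$ and $n\cdot q=0$. Their polarizations $\varepsilon_{1,2}$ are orthogonal to $q$ and $n$. We set $z=v\cdot n$, $\zeta_i=v\cdot\varepsilon_i$, $\zeta=\varepsilon_1\cdot\varepsilon_2$ and $k\wedge\varepsilon=\frac12k_\mu\varepsilon_\nu[\gamma^\mu,\gamma^\nu]$. The Compton amplitude is the color factor $\frac12\{T^a,T^b\}-(\bar mz/Q)[T^a,T^b]$ times the abelian amplitude
\[
\frac{g^2}{2m}\,\bar u'\bigg[\frac{(2\bar m\zeta_2-k_2\wedge\varepsilon_2)(2\bar m\zeta_1-k_1\wedge\varepsilon_1)}{Q^2/2-\bar mQz}+(1\leftrightarrow2,\ z\to-z)-2\zeta\bigg]u\equiv g^2{\cal M}.
\]
In the rest frame of $v$, the exact spin-independent part and the leading spin-dependent part are
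\begin{multline}
{\cal M}=-\frac{2m}{\bar m}\,\frac{z^2\zeta+2\zeta_1\zeta_2}{z^2-Q^2/4\bar m^2}
+\frac1{mz^2}\Big\{q\wedge(\zeta_2\varepsilon_1+\zeta_1\varepsilon_2+z\zeta n)\\
+Q\big[n\wedge(\zeta_2\varepsilon_1-\zeta_1\varepsilon_2)+z\,\varepsilon_1\wedge\varepsilon_2\big]\Big\},
\end{multline}
where all vectors in the wedge products are projected orthogonal to $v$. The gluon momenta are reversed on the second line. The contribution to the potential is
\begin{equation}
\frac{g^4C_FB}{8E_bE_c}\Big\langle\Big(\frac{C_A\bar m_b\bar m_cz_bz_c}{Q^2}-C_F+\frac{C_A}4\Big)\sum_{\rm pol}{\cal M}_b{\cal M}_c\Big\rangle ,
\label{cut}
\end{equation}
where $E_{b,c}$ are the quark energies and the brackets denote the average over $n$. In the soft region we expand in $1/m$ and use $\langle z^{2k}\rangle=(1/2)_k/(d/2)_k$, continued to negative $k$. This omits the pinch singularities, which belong to the iteration of the potential.

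Since $v_b\cdot v_c-1=(\bp^2-Q^2/4)/2m_r^2$ affects only $H_*$, we may set $v_b=v_c$. After averaging over the directions orthogonal to $v$, the polarization sum is
\begin{multline}
\frac{m_bm_c}{\bar m_b\bar m_c}\,N\Big[1+\frac{Q^2}{4z^2}\Big(\frac1{m_b^2}+\frac1{m_c^2}\Big)\Big]\\
+\frac{Q^2}{m_bm_cz^4}\Big\{(1-z^2)\Big[z^2+\frac{2(d-2)}{d-1}\Big]\Sigma_\parallel-\frac{4+2(d-3)z^2}{d-1}\,\Sigma_\perp\Big\},
\end{multline}
where $N=4[(d-1)z^4+4(1-z^2)]/z^4$. We have $\langle z^2N\rangle=-4(d-1)(4d-1)/d$ and $\langle N\rangle=\frac43(d-1)(4d-5)$. Apart from terms in $H_*$, the soft one-loop amplitude is therefore
\begin{multline}
-\frac{g^4C_FB}{Q^2}\bigg\{A_d\Big[1+\frac{\bp^2+sQ^2/4}{m_bm_c}\Big]\\
+\frac{Q^2}{m_bm_c}\Big[\frac{(d-1)(4d-5)}6\Big(C_F+\frac{C_A}4\Big)-\frac{3d-2}8\,sC_A\Big]\bigg\},
\label{soft}
\end{multline}
with $A_d=(d-1)[(4d-1)C_A-4T_Fn_l]/2d$. The first term contains the known static potential, and the coefficient of $\bp^2$ is the one required by (\ref{DH}).

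The hard corrections come from the quark form factors, heavy-quark vacuum polarization, and two box diagrams. The first two add
\begin{equation}
ae^{\gamma_E\ep}\Gamma(\ep)\sum_{i=b,c}\Big(\frac{\mu^2}{m_i^2}\Big)^\ep Q^2\Big[\frac{f_E}{m_i^2}+\frac{sf_M}{4m_bm_c}\Big]
\label{ff}
\end{equation}
to the bracket in (\ref{tree}). Through order $\ep^2$, the form factors of Refs.~\cite{man,bks1} and the vacuum polarization give
\begin{align}
f_E&=\tfrac23C_F+\big(\tfrac16-\tfrac14\ep+\tfrac32\ep^2\big)C_A+\tfrac4{15}\ep\,T_F,\nonumber\\
f_M&=(2\ep+8\ep^2)C_F+(1+2\ep+2\ep^2)C_A .
\end{align}
The box diagrams are evaluated at threshold. For unequal masses they were calculated through order $\ep^0$ in Ref.~\cite{ps}, but we need one more order. After the Dirac algebra, their contribution to the potential is
\begin{equation}
ig^4C_F\big[(C_F-C_A/2)\,F(m_b,m_c,-s)-C_F\,F(m_b,-m_c,s)\big],
\label{box}
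\end{equation}
where
\begin{multline*}
F(m_1,m_2,\sigma)=\int\!\frac{d^{d+1}k}{(2\pi)^{d+1}}\,\frac1{(k^2)^2(k^2+2m_1k_0)(k^2+2m_2k_0)}\\
\times\Big\{4m_1m_2+2k_0(m_1+m_2)+2k^2+(d-1)k_0^2+\sigma\big[2k^2+(d-2)k_0^2\big]\Big\}.
\end{multline*}
We separate the two massive denominators by partial fractions. In the term with mass $m_i$, we can replace $k_0$ in the numerator by $-k^2/2m_i$, because the difference is scaleless. Only one-loop on-shell integrals remain, and they give
\begin{equation}
F=\frac{i\,\Gamma(\ep)}{(4\pi)^{2-\ep}}\,\frac{3-2\ep}{2(1+2\ep)}
\bigg\{\frac{|m_1|^{-2\ep}}{m_1(m_1-m_2)}\Big[\frac{m_2}{(3+2\ep)m_1}+\frac\ep{1-2\ep}-\frac\sigma2\Big]+(1\leftrightarrow2)\bigg\}.
\end{equation}

Collecting (\ref{tree}), (\ref{soft}), (\ref{ff}) and (\ref{box}) and renormalizing the coupling, we find $\tilde U=-4\pi\as C_F\tilde\mu^{2\ep}u/m_r^2$, with
\begin{equation}
u=\frac{\nu s}4\Big\{1+a\Big[A\Big(\frac{\mu^2}{Q^2}\Big)^\ep-\frac{\beta_0}\ep\Big]\Big\}
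+\frac a\ep\Big[\nu S\Big(\frac{\mu^2}{Q^2}\Big)^\ep+h\Big].
\label{u}
\end{equation}
The soft functions are
\begin{align}
A&=\frac{\beta_0}\ep+a_1+\ep a_1',\qquad a_1'=\frac{28\beta_0-40C_A}9-\frac{\pi^2}{12}\beta_0,\nonumber\\
S&=\frac{1-\pi^2\ep^2/12}{1-2\ep}\Big[\frac{(1-\ep)(7-8\ep)}3\Big(C_F+\frac{C_A}4\Big)-\frac{7-6\ep}8\,sC_A\Big].
\end{align}
The hard function is
\begin{equation}
h=e^{\gamma_E\ep}\Gamma(1+\ep)\,e^{\ep l}\Big[h_+\cosh\ep X-h_-\frac{\sinh\ep X}\delta\Big],\qquad
h_\pm=h_\pm^0+\nu h_\pm^{P,V},
\end{equation}
where, to the accuracy required,
\begin{align}
h_+^0&=\tfrac23C_F+\big(\tfrac5{12}-\tfrac{13}{12}\ep+\tfrac{61}{18}\ep^2\big)C_A+\tfrac4{15}\ep(1-2\nu)T_F,\nonumber\\
h_-^0&=-\tfrac23C_F-\big(\tfrac5{12}-\tfrac{13}{12}\ep\big)C_A-\tfrac4{15}\ep(1-4\nu)T_F,\nonumber\\
h_+^P&=\big(-\tfrac73+\tfrac73\ep+\tfrac49\ep^2\big)C_F+\big(\tfrac76+\tfrac13\ep+\tfrac{11}{18}\ep^2\big)C_A,\nonumber\\
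h_-^P&=\big(\tfrac{11}3+4\nu-\tfrac13(1+64\nu)\ep\big)C_F+\big(\tfrac23-\tfrac32\ep\big)C_A,\nonumber\\
h_+^V&=\big(-\tfrac73-\tfrac13\ep-\tfrac{28}3\ep^2\big)C_F+\big(-\tfrac76+\tfrac{10}9\ep-\tfrac{371}{54}\ep^2\big)C_A,\nonumber\\
h_-^V&=\big(\tfrac{11}3-4\nu-\tfrac13(1-8\nu)\ep\big)C_F+\big(\tfrac53-\tfrac92\ep\big)C_A .
\end{align}
The poles that depend on $\nu$ or on the spin cancel between the soft and hard terms. The remaining pole of $u$ is $a(\frac23C_F+\frac5{12}C_A)/\ep$, and we move it into $H_*$.

We next compute the shift of $\ln|\psi(0)|^2$ caused by $\Delta H$. Let $O=\frac12\{p^i,r^iV\}$. Because $O$ is linear in $\bp$, its commutator with $H_0$ is given exactly by the Poisson bracket:
\[
i[H_0,O]=\frac1{m_r}\big[\bp^2V+p^ip^jr^i\partial_jV\big]_{\rm W}-rVV' .
\]
Using also $[\bp^2V]_{\rm W}-\frac14\nabla^2V=\frac12\{\bp^2,V\}$ and $\bp^2=2m_r(H_0-V)$, we turn (\ref{DH}) into
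\begin{equation}
\Delta H=\frac1M\Big[\frac32H_0^2-\frac i2[H_0,O]-\frac12\{H_0,V\}-\frac12V(V+rV')\Big]+U .
\label{DH2}
\end{equation}
This identity holds in $d$ dimensions, where the static potential is
\begin{equation}
V=-\frac{C_F\as}{r}\,w(r),\qquad
w=c_1t+a\Big(Ac_2t^2-\frac{\beta_0}\ep c_1t\Big),\qquad t=(\mu re^{\gamma_E})^{2\ep},
\end{equation}
with $c_1=1+\pi^2\ep^2/4$ and $c_2=1+11\pi^2\ep^2/12$ to the order needed.

The term $H_0^2$ leaves the wavefunction unchanged. The commutator changes it by a multiple of $O\psi$. Near the origin, $O\psi$ and $V\psi$ are sums of powers $r^{j+2k\ep}$ with $k\geq1$, so both vanish at $r=0$ in dimensional regularization. For the same reason, the field redefinitions that relate the matching schemes of Ref.~\cite{pps} do not change $\psi(0)$.

The perturbation $\{H_0,V\}$ changes $\psi$ by $2E\dot\psi-(V-\dot E)\psi$, where the dot is the derivative with respect to the overall strength of $V$. We use (\ref{energy}) and the first-order result
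\begin{equation}
|\psi(0)|^2=\frac{p_B^3}\pi\Big\{1+a\Big[3a_1+\beta_0\Big(6L+4-\frac{2\pi^2}3\Big)\Big]\Big\}.
\label{nlo}
\end{equation}
The third term in (\ref{DH2}) then shifts $\ln|\psi(0)|^2$ by
\begin{equation}
-\frac1M\Big(2E\,\frac{\dot\psi(0)}{\psi(0)}+\dot E\Big)
=\frac52\,\nu(C_F\as)^2\big[1+a(2a_1+4\beta_0L+2\beta_0)\big].
\label{kin1}
\end{equation}

The last two terms in (\ref{DH2}) are local. A local potential $\delta V$ shifts $\ln|\psi(0)|^2$ by $-2\int dr\,R\,\delta V$, where
\[
R(r)=\Omega_d\,r^{d-1}\hat G(r)\,\frac{\psi(r)}{\psi(0)},\qquad
\hat G(r)=\sum_{k\neq1S}\frac{\psi_k(r)\psi_k(0)}{E_k-E},
\]
and $\Omega_d$ is the area of the unit sphere. At leading order in three dimensions,
\begin{equation}
R=2m_rr\,e^{-x}\Big[1+x\Big(\frac52-\lambda-\frac x2\Big)\Big],\qquad x=2p_Br,\quad\lambda=\ln x+\gamma_E .
\label{R3}
\end{equation}
Since $V(V+rV')=(C_F\as)^2(w^2)'/2r$ and $w(0)=0$, we can integrate the fourth term by parts. The resulting integral is finite at $\ep=0$. Its leading term depends only on the limit $R/r\to2m_r$ at the origin, which is not modified by radiative corrections to $V$. The shift is
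\begin{equation}
-\frac{(C_F\as)^2}{2M}\int dr\,w^2\Big(\frac Rr\Big)'
=\nu(C_F\as)^2\big[1+a(2a_1+4\beta_0L+8\beta_0)\big].
\label{kin2}
\end{equation}

To insert $U$, we define ${\cal G}={\cal G}_0+a{\cal G}_1$ by $\tilde\mu^{2\ep}\hat G(0)=(m_rp_B/2\pi){\cal G}$. A constant $u$ shifts $\ln|\psi(0)|^2$ by $4(C_F\as)^2u\,{\cal G}$. Solving the $d$-dimensional Schr\"odinger equation as a series at small $r$ gives, at leading order,
\begin{equation}
R=\frac{2m_rr}{1-2\ep}\Big[1+p_Br\Big(\frac{{\cal G}_0}{c_1t}-\frac{c_1t}{2\ep}\Big)+\dots\Big].
\label{Rd}
\end{equation}
Comparison with (\ref{R3}) yields
\begin{equation}
{\cal G}_0=\frac1{2\ep}+2L+3 .
\end{equation}
For $u=[(\mu^2/Q^2)^\ep-1]/\ep$, the quantity $u\,{\cal G}$ is replaced by
\begin{equation}
{\cal K}=\frac{(1-4\ep)c_2}{m_rp_B}\int dr\,\frac{R\,t^2}{r^3}-\frac{{\cal G}_0}\ep .
\end{equation}
We split the integral at a radius $\rho\ll1/p_B$, and use (\ref{Rd}) inside and (\ref{R3}) outside. The terms containing $1/\rho$ or $\ln(\mu\rho e^{\gamma_E})$ cancel between the two regions, and we omit them. The inner part, together with $-{\cal G}_0/\ep$, is
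\[
-\frac1{6\ep^2}-\frac2{3\ep}-4L-\frac{22}3+\frac{5\pi^2}{36}.
\]
The unknown $O(\ep)$ term of ${\cal G}_0$ drops out of it. The outer part is $2L^2+6L-6-\pi^2/3$. Thus
\begin{equation}
{\cal K}=-\frac1{6\ep^2}-\frac2{3\ep}+2L^2+2L-\frac{40}3-\frac{7\pi^2}{36}.
\end{equation}

To find ${\cal G}_1$, we perturb the full Coulomb Green function at the energy $-k^2/2m_r$. Now let $x=2kr$, $\eta=p_B/k$ and $\Delta=1-\eta$. The Green function is $G(r)=(m_rk/\pi)e^{-x/2}\phi(x)$, with
\[
\phi=\sum_{j\geq0}\frac{L_j^1(x)}{j+\Delta}
=\frac1\Delta+\Big(\frac1x-\lambda\Big)-\Delta\sum_{j\geq1}\frac{L_j^1(x)}{j^2}+\dots
\]
The correction to $G(0)$ is $-\int d^dr\,G^2V^{(1)}$, where $V^{(1)}$ is the one-loop term of $V$. In units of $am_rp_B/2\pi$, its inner part is
\begin{equation}
\frac1{1-2\ep}\Big[\frac{Ac_1c_2}{3\ep}-\frac{\beta_0c_1^2}{2\ep^2}\Big].
\label{inner}
\end{equation}
Its outer part is
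\begin{equation}
2a_1(I_0+L_k)+\beta_0(2L_k^2+4L_kI_0+4I_1),\qquad L_k=L+\ln\eta ,
\label{outer}
\end{equation}
where $I_n$ is the finite part of $\int dx\,xe^{-x}\phi^2\lambda^n$. For $j\geq1$ we have $\int dx\,xe^{-x}L_j^1=0$ and $\int dx\,xe^{-x}\lambda L_j^1=-1/j$. It follows that
\[
I_0=\frac1{\Delta^2}+\frac{\pi^2}6+O(\Delta),\qquad
I_1=\frac1{\Delta^2}-\frac{\pi^2}{3\Delta}+\frac{\pi^2}4+O(\Delta).
\]
We expand in $y=\eta^{-2}-1$, which is linear in the energy. The poles of (\ref{outer}) reproduce (\ref{energy}) and (\ref{nlo}). Its constant term is
\[
2a_1L+\beta_0\Big(2L^2-8-\frac{5\pi^2}3\Big)+e_1\Big(\frac74+\frac{\pi^2}6\Big).
\]
In units of $m_rp_B/2\pi$, the unperturbed $G(0)$ is $4/y+{\cal G}_0-(\frac74+\frac{\pi^2}6)y+\dots$. Its regular part must be evaluated at the shifted pole $y=ae_1$, and this cancels the last term above. Adding (\ref{inner}), we obtain
\begin{equation}
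{\cal G}_1=\beta_0\Big(-\frac1{6\ep^2}-\frac1{3\ep}+2L^2-\frac{26}3-\frac{55\pi^2}{36}\Big)
+a_1\Big(\frac1{3\ep}+2L+\frac23\Big)+\frac{a_1'}3 .
\end{equation}
The first term of (\ref{u}) requires the combination
\begin{align}
{\cal D}&={\cal G}_1+\ep A\,{\cal K}+(A-\beta_0/\ep)\,{\cal G}_0\nonumber\\
&=\beta_0\Big(-\frac1{3\ep^2}+\frac1{9\ep}+4L^2+\frac{26}3L-\frac{403}{27}-\frac{16\pi^2}9\Big)
-C_A\Big(\frac{16}{9\ep}+\frac{32}3L+\frac{296}{27}\Big).
\end{align}

Adding (\ref{kin1}), (\ref{kin2}) and the insertion of $U$, we find that $\Delta H$ shifts the logarithm of the unrenormalized $|\psi(0)|^2$ by $(C_F\as)^2\Lambda$, where
\begin{equation}
\Lambda=\nu\Big(\frac72+s\,{\cal G}_0\Big)
+a\Big\{\nu\big[7a_1+\beta_0(14L+13)+s{\cal D}+4S{\cal K}\big]+4\hat u\,{\cal G}_0\Big\}.
\label{Lambda}
\end{equation}
Here $\hat u=(\nu S+h-\frac23C_F-\frac5{12}C_A)/\ep$ is finite. For the pseudoscalar state, the divergent part of $\Lambda$ is
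\begin{align}
\frac\nu\ep&+\frac\as\pi\bigg\{-\frac\nu{\ep^2}\Big(\frac7{18}C_F+\frac5{12}C_A-\frac29T_Fn_l\Big)
+\frac{T_F}\ep\Big[\frac2{15}(1-2\nu)-\frac8{27}\nu n_l\Big]\nonumber\\
&+\frac{C_F}{6\ep}\Big[-3\nu+(2-7\nu)\,l+(2-11\nu-12\nu^2)Y\Big]\nonumber\\
&+\frac{C_A}{24\ep}\Big[\frac{164}9\nu-13+(5+14\nu)\,l+(5-8\nu)Y\Big]\bigg\}.
\label{poles}
\end{align}
The renormalization constant $\tilde Z$ of $\chi_b^\dagger\psi_c$ was reconstructed from numerical three-loop results in Eqs.~(9) and (10) of Ref.~\cite{feng}. The variable $z$ used there satisfies $1+z=1/2\nu$. One finds that $2\ln\tilde Z$ differs from $(C_F\as)^2$ times (\ref{poles}) by terms that depend on the masses only through $m_r$. The same terms are left over for the equal-mass vector current \cite{mpss}, and they are the poles associated with $H_*$ and the ultrasoft correction. We have thus derived the dependence of the three-loop renormalization constant on the mass ratio analytically.

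Through third order, $\ln\tilde Z$ consists of pure poles. The ratio of two $\overline{\rm MS}$ wavefunctions with the same $m_r$ is therefore determined by the finite part of (\ref{Lambda}), which we write as $\Lambda_2+(\as/\pi)\Lambda_3$. Let $\psi_0$ be the wavefunction of the vector ground state with two quarks of mass $2m_r$ and the same $n_l$, as defined in Ref.~\cite{bks}. Our main result is
\begin{equation}
\frac{|\psi_{P,V}(0)|^2}{|\psi_0(0)|^2}=1+(C_F\as)^2\Big[\Lambda_2^{P,V}-\Lambda_2^0
+\frac\as\pi\big(\Lambda_3^{P,V}-\Lambda_3^0\big)\Big]+O(\as^4),
\label{result}
\end{equation}
where $P$ refers to the $B_c$ and $V$ to the $B_c^*$. The second-order coefficients are
\begin{equation}
\Lambda_2^P=\nu\Big(4L+\frac{17}2\Big),\qquad \Lambda_2^V=\nu\Big(-\frac43L+\frac{17}{18}\Big).
\end{equation}
With ${\cal A}=(2L+3)\,l+(l^2+X^2)/4$ and ${\cal B}=2L+3+l/2$, the third-order coefficients are
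\begin{align}
\Lambda_3^P={}&\Lambda_3^c+\nu\beta_0\Big(2L^2+\frac{47}6L-\frac{73}{54}-\frac{8\pi^2}9\Big)\nonumber\\
&+C_F\Big[\nu\Big(\frac{14}3L^2+\frac{26}3L+\frac76l-24-\frac{133\pi^2}{216}\Big)+\frac{2-7\nu}3{\cal A}\nonumber\\
&\qquad\quad+\Big(\frac{2-11\nu-12\nu^2}3{\cal B}+\frac{\nu(1+64\nu)}6\Big)Y\Big]\nonumber\\
&+C_A\Big[\nu\Big(-\frac73L^2-\frac{23}3L+\frac16l+\frac{683}{108}+\frac{133\pi^2}{432}\Big)+\frac{5+14\nu}{12}{\cal A}\nonumber\\
&\qquad\quad+\Big(\frac{5-8\nu}{12}{\cal B}+\frac34\nu\Big)Y\Big],
\label{L3P}\\
\Lambda_3^V={}&\Lambda_3^c+\nu\beta_0\Big(-\frac23L^2+\frac{37}{18}L+\frac{463}{54}+\frac{8\pi^2}{27}\Big)\nonumber\\
&+C_F\Big[\nu\Big(\frac{14}3L^2+\frac{10}3L-\frac16l-\frac{332}9-\frac{133\pi^2}{216}\Big)+\frac{2-7\nu}3{\cal A}\nonumber\\
&\qquad\quad+\Big(\frac{2-11\nu+12\nu^2}3{\cal B}+\frac{\nu(1-8\nu)}6\Big)Y\Big]\nonumber\\
&+C_A\Big[\nu\Big(\frac73L^2+\frac{85}9L+\frac59l-\frac{1465}{108}-\frac{133\pi^2}{432}\Big)+\frac{5-14\nu}{12}{\cal A}\nonumber\\
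&\qquad\quad+\Big(\frac{5-20\nu}{12}{\cal B}+\frac94\nu\Big)Y\Big],
\label{L3V}
\end{align}
where the common part is
\begin{equation}
\Lambda_3^c=\frac{\pi^2}{36}C_F+\Big(\frac{61}{36}+\frac{5\pi^2}{288}-\frac{13}{12}{\cal B}-\frac{13}{24}Y\Big)C_A
+\frac4{15}\Big[(1-2\nu){\cal B}+\frac{\delta X}2\Big]T_F .
\label{L3c}
\end{equation}
The coefficients $\Lambda_k^0$ are the $\Lambda_k^V$ evaluated at $\nu=\frac14$, $X=0$, $Y=2$ and $l=\ln(\mu^2/4m_r^2)$. The last term in (\ref{L3c}) must be halved in $\Lambda_3^0$, because the reference system has only one heavy flavor.

There are several checks in addition to (\ref{poles}). For equal masses and spin one, (\ref{cut}), (\ref{ff}) and (\ref{box}) reproduce the one-loop potentials of Refs.~\cite{bks,bks1} through order $\ep$, once the terms belonging to $H_*$ are restored. The finite parts of the insertions can be tested by setting $C_A=0$. Then $H_*$ describes a Dirac particle in the potential $V$, and at $L=0$ it adds $1+(\as/\pi)\beta_0(\frac{275}{216}-\frac{2\pi^2}9)$ to $\Lambda$. At $L=l=0$, the third-order non-Coulomb term in $\ln|\psi_0(0)|^2$ then contains
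\[
\frac{\as^3C_F^2}\pi\Big[-\Big(\frac{335}{36}+\frac{109\pi^2}{864}\Big)C_F+\Big(\frac{16\pi^2}{81}-\frac{41}9\Big)T_Fn_l\Big].
\]
This agrees with Eqs.~(32)--(34) of Ref.~\cite{bks}, completed by the $O(\ep)$ terms of the potentials \cite{ups,bks1}. Finally, if $m_b\to\infty$ at fixed $m_r$, all logarithms of $m_b$ cancel in (\ref{L3P}) and (\ref{L3V}). The two expressions then coincide, as heavy-quark spin symmetry requires.

Equations (\ref{master}), (\ref{C2}) and (\ref{result}), together with the published $C_0$ and $\psi_0$, give the third-order decay rate for any mass ratio. We evaluate it for $n_l=3$, $m_b=4.98$~GeV and $m_c=2.04$~GeV, the values used in Ref.~\cite{feng}. With both scales set equal to $\mu$, the result of that paper is
\begin{multline}
C_0=1-1.626\,\frac\as\pi-(53.73+21.53\,l)\Big(\frac\as\pi\Big)^2\\
-(1964.2+393.8\,l+83.24\,l^2)\Big(\frac\as\pi\Big)^3 .
\end{multline}
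It is enough to work at $L=0$, where $l=0.3825+2\ln\as$. The results of Refs.~\cite{coul,bks,bkp,ups,bks1,a3} give
\begin{multline}
|\psi_0(0)|^2=\frac{p_B^3}\pi\Big[1-0.176\,\as+19.12\,\as^2\\
+(56.06+24.45\ln\as-1.46\ln^2\as)\,\as^3\Big].
\end{multline}
The third-order constant is the sum of $-19.68$, $-27.19$ and $102.93$ from the Coulomb, non-Coulomb and ultrasoft corrections. The ratio (\ref{result}) and the relativistic factor are
\begin{align}
\frac{|\psi_P(0)|^2}{|\psi_0(0)|^2}&=1+2.695\,\as^2+(-8.77+6.90\ln\as+0.98\ln^2\as)\,\as^3,\nonumber\\
\Big(1+2m_rE\frac{C_2}{C_0}\Big)^2&=1+0.444\,\as^2+(2.04-0.50\ln\as)\,\as^3 .
\end{align}
We multiply these factors and restore $L$ by requiring the product to be independent of $\mu$. The decay constant is then given by
\begin{align}
f_{B_c}^2M_{B_c}=\frac{12}\pi(m_rC_F\as)^3\Big\{&1+(-1.212+4.297L)\,\as\nonumber\\
&+(10.16-8.73\ln\as-10.67L+12.31L^2)\,\as^2\nonumber\\
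&+\big[-102.8-22.1\ln\as-22.0\ln^2\as\nonumber\\
&\qquad+(70.1-62.5\ln\as)L-48.9L^2+29.4L^3\big]\as^3\Big\}.
\label{final}
\end{align}
The constant $-102.8$ includes $-130.7$ from $C_0^2$ and $+46.8$ from the wavefunction. The rest comes from the relativistic factor and from products of lower-order terms.

Truncating (\ref{final}) at successive orders, with $M_{B_c}=6.274$~GeV and the coupling of Ref.~\cite{feng}, gives the following values of $f_{B_c}$ in GeV:
\begin{center}
\begin{tabular}{cc|cccc}
$\mu$ (GeV)&$\as(\mu)$&LO&NLO&NNLO&N$^3$LO\\\hline
2&0.301&0.35&0.40&0.60&0.48\\
3&0.249&0.26&0.36&0.49&0.53\\
4&0.223&0.22&0.33&0.44&0.51
\end{tabular}
\end{center}
The spread over these scales falls from $0.16$~GeV at second order to $0.05$~GeV at third order. The third-order values lie 10--25\% above the lattice result $0.434(15)$~GeV \cite{hpqcd}. They should not be read as a precise determination of $f_{B_c}$. The individual terms in the series are large, and the pole masses are ambiguous. Moreover, the binding energy of the physical $B_c$ is not large compared with $\Lambda_{\rm QCD}$, so the nonperturbative corrections omitted here may be substantial.

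In summary, the wavefunction at the origin for unequal quark masses has been obtained through third order, for both the pseudoscalar and the vector ground state. At fixed reduced mass, its dependence on the mass ratio and the spin requires only one-loop potentials, and it is given in closed form by (\ref{result})--(\ref{L3c}). Combined with the known short-distance coefficients, it yields the complete, scheme-independent third-order correction to the leptonic decay rate of the $B_c$ at weak coupling.

\end{document}
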